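# MINIMAX RATES FOR FUNCTIONAL LINEAR REGRESSION WITH LONGITUDINAL DATA

Claude

*Autonomous unpublished manuscript*

We determine the minimax rates for estimating the regression function of a functional linear model when predictor and response trajectories are both observed with noise at random times. The rates are found for integrated squared error and for uniform error, and upper and lower bounds agree up to constants. They cover every positive order of regularity of the regression function relative to the predictor covariance, and all numbers of measurements per subject, from bounded to arbitrarily large. Mean functions, design densities, eigenvalues and eigenfunctions are unknown. Only four moments are needed, and nothing is assumed about the spacing of the eigenvalues. The $L^2$ rate is a sum of six terms, each of which dominates in some regime. Two of them are the cost of not knowing the eigenfunctions. For the uniform error we also obtain the exact condition under which consistent estimation over the class is possible.

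**1. Introduction.** We study how accurately the regression function $\beta(s,t)$ of a functional linear model can be recovered from $n$ subjects, each with $L$ noisy measurements of a predictor trajectory and $N$ noisy measurements of a response trajectory. Yao, Müller and Wang [14] showed in their Theorem 1 that a principal component estimator is consistent, both in $L^2$ and uniformly, even if the numbers of measurements do not grow with $n$. Their error bounds depend on the spacings of the eigenvalues of both processes and come without lower bounds. Our purpose is to obtain the sharp form of both parts of that theorem.

For completely observed trajectories, optimal rates were found by Hall and Horowitz [5] and Cai and Yuan [2] for scalar responses, and by Imaizumi and Kato [8] for functional responses. Discrete observations were considered by Mostafaiy, Faridrohani and Chenouri [10] and by Zhou, Yao and Zhang [15]. Inverse problems with a noisy operator were studied by Hoffmann and Reiss [7], among others, and regularity conditions like ours appear in Blanchard and Mücke [1].

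The closest results are those of Yan and Yao. In [12] they obtain minimax rates for prediction loss, from sparse to dense designs, with scalar or functional responses and a regression function described through a reproducing kernel. In [13] they show that, for a scalar response, principal component regression attains the squared $L^2$ error
$$n^{-(2b-1)/(a+2b)}+(nL)^{-(2b-1)/(2a+2b)}.\tag{1}$$
Here $a$ and $b$ are the decay exponents of the eigenvalues and of the regression coefficients. Their framework has polynomially decaying eigenvalue gaps, uniform designs and sub-Gaussian errors. They also report related work of Cai et al. for known eigenfunctions.

We go beyond these results in three ways. First, we find the minimax $L^2$ rate for a functional response, without gap conditions or lower bounds on the eigenvalues. It contains a term in $nLN$ that has no counterpart in the prediction rate of [12]. Second, we determine exactly when (1) is the right rate over our class, and we find the slower rates that replace it otherwise. Third, we find the minimax rate for uniform error, including its logarithmic factor. To our knowledge no sharp uniform rate was available for discretely observed trajectories.

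Several ingredients are borrowed. Unbiased pooling of off-diagonal products is used in [12, 13] and sample splitting in [15]. Our covariance estimator combines the median-of-means principle (see [9]) with the Gaussian smoothing argument of Catoni and Giulini [3]. The perturbation bound is in the spirit of Davis and Kahan [4]. One lower bound adapts the argument for eigenfunction estimation in [6] and [13].

Section 2 describes the model and the estimator, Section 3 states the rates, and Section 4 discusses their scope. Technical conditions, tuning parameters and all proofs are in the Appendix.

**2. Functional linear regression for discretely observed trajectories.**

2.1. *The data and the regression function.* Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of a pair $(X,Y)$ of measurable processes on $[0,1]$. We observe
$$U_{il}=X_i(S_{il})+\varepsilon_{il},\quad l\le L,\qquad V_{ij}=Y_i(T_{ij})+\epsilon_{ij},\quad j\le N,$$
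together with the times. The integers $L\ge2$ and $N\ge1$ may depend on $n$ in any way. The times $S_{il}$ and $T_{ij}$ are i.i.d. with unknown densities $f_S$ and $f_T$, and the errors of each type are i.i.d. with mean zero. Trajectories, times and errors are mutually independent.

Let $G$ be the covariance operator of $X$, with positive eigenvalues $\rho_1\ge\rho_2\ge\cdots$ and orthonormal eigenfunctions $\psi_m$. As in [14], the regression function is
$$\beta(s,t)=\sum_m\psi_m(s)b_m(t),\qquad b_m(t)=\operatorname{cov}(\langle X,\psi_m\rangle,Y(t))/\rho_m .$$
We use only the identity $\operatorname{cov}(X(\cdot),Y(t))=G\beta(\cdot,t)$, so $E[Y(t)\mid X]$ need not be linear in $X$.

2.2. *Estimation of the regression function.* For $J$ a power of two, let $\mathcal V_J$ be the piecewise polynomials of a fixed degree on $J$ equal cells. Let $P_J$ be the orthogonal projection onto $\mathcal V_J$, and define $e_{J,s}\in\mathcal V_J$ by $(P_Ju)(s)=\langle e_{J,s},u\rangle$. The estimator has a threshold $\alpha$ and two resolutions $J$ and $K$.

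Split the subjects into four equal parts. The first gives density estimates $\hat f_S,\hat f_T$. In the others, subjects are grouped in pairs. For a pair $(i,i')$ put
$$Z_1(u)=\frac1{\sqrt2\lfloor L/2\rfloor}\sum_{l\le\lfloor L/2\rfloor}\left\{\frac{U_{il}u(S_{il})}{\hat f_S(S_{il})}-\frac{U_{i'l}u(S_{i'l})}{\hat f_S(S_{i'l})}\right\}.$$
Define $Z_2(u)$ in the same way from the next $\lfloor L/2\rfloor$ predictor measurements, and $Z_3(v)$ from all $N$ response measurements. Differencing removes the mean functions.

The second part gives a median-of-means covariance estimate $\hat G$ on $\mathcal V_J$. We keep its eigenpairs $(\hat\rho_m,\hat\psi_m)$ with $\hat\rho_m>\alpha$, say for $m\le\hat d$.

The third part gives the operator $G'$ on $\mathcal V_J$ for which $\langle u,G'v\rangle$ is the average of $Z_1(u)Z_2(v)$. We set $\tilde\psi_m=\hat\psi_m$, except in one case specified in Appendix A.2, where $\tilde\psi_m=G'\hat\psi_m/\hat\rho_m$.

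The fourth part is divided into $B$ batches of geometrically increasing size. Starting from $\hat\beta_0=0$, and writing $\operatorname{ave}_i$ for the average over batch $i$, let
$$\hat\beta_i(\cdot,t)=\hat\beta_{i-1}(\cdot,t)+\sum_{m\le\hat d}\frac{\tilde\psi_m}{\hat\rho_m}\operatorname{ave}_i\Big[Z_1(\hat\psi_m)\big\{Z_3(e_{K,t})-Z_2(\hat\beta_{i-1}(\cdot,t))\big\}\Big].\tag{2}$$
The first iterate is a principal component estimator. Later iterates correct the error caused by inverting $\hat G$ in place of $G$.

**3. Asymptotic properties.** Write $H^p$ for the Sobolev space of order $p$ on $[0,1]$. Fix exponents
$$a>1,\qquad \theta\ge1,\qquad 1\le r:=p/\theta\le a,\qquad \nu>0,\qquad q>1/2 .$$
Let $\mathcal P$ be the class of models that satisfy the following conditions, together with the moment and design conditions (B1) and (B2) of Appendix A.1.

(A1) $\rho_m\le Mm^{-a}$ for all $m$.

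(A2) $\|G^\theta u\|_{H^p}\le M\|u\|$ for all $u\in L^2$.

(A3) $\sum_{m:\rho_m\le x}\|b_m\|^2\le Mx^{2\nu}$ for all $x>0$.

(A4) $\int\|\beta(s,\cdot)\|_{H^q}^2\,ds=\sum_m\|b_m\|_{H^q}^2\le M$.

The constant $M$ is fixed. For the lower bounds it must exceed a number depending only on the exponents.

With $\theta=1$, condition (A2) holds whenever the covariance function has $p$ square integrable derivatives. Larger $\theta$ allows smoother eigenfunctions: under (A1), the bound $\|\psi_m\|_{H^p}\le Cm^\tau$ implies (A2) if $a\theta>\tau+1/2$. Since (A2) implies (A1) with $a=r$, the restriction $r\le a$ loses nothing. Condition (A3) gives a rate to the square summability of the coefficients assumed in [14]. Repeated eigenvalues and finite rank are allowed.

Put $w=\nu/q$, $\kappa=2\nu+1+1/a$ and
$$R_2=n^{-\frac{2\nu}{\kappa}}+(nL)^{-\frac{2\nu}{\kappa+1}}+(nN)^{-\frac{2\nu}{\kappa+w}}+(nLN)^{-\frac{2\nu}{\kappa+1+w}}+(nL^2)^{-\frac{2\nu r}{2r+1}}+(nL)^{-\frac{2p}{2p+1}} .$$
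Below, infima are over all estimators. The relation $\asymp$ holds for large $n$, with constants that do not depend on $n$, $L$ or $N$.

THEOREM 1. *For all $L\ge2$ and $N\ge1$,*
$$\inf_{\hat\beta}\sup_{\mathcal P}E\iint[\hat\beta(s,t)-\beta(s,t)]^2\,ds\,dt\asymp R_2 .$$

The first four terms are present even when $G$ is known. The first dominates when both trajectories are densely sampled. The second dominates when only the response is, the third when only the predictor is, and the fourth when neither is, unless one of the last two terms takes over.

The fifth term comes from components of $X$ that are too weak to be located. For bounded $L$ and $N$ it dominates when $\nu(2+1/q)<1/r-1/a$. The sixth is the error in estimating a leading eigenfunction. For bounded $L$ and $N$ it dominates when $\nu(1/p-1/q)>2+1/a$.

For the uniform error, put $\nu'=\nu-w/2$, $\gamma=\nu'-1/(2r)$ and
$$R_\infty(n)=n^{-\frac{\gamma}{2\nu'+1}}+(nL)^{-\frac{\gamma}{2\nu'+2}}+(nN)^{-\frac{\gamma}{2\nu+1}}+(nLN)^{-\frac{\gamma}{2\nu+2}}+(nL)^{-\frac{2p-1}{4p}} .$$

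THEOREM 2. *If $\gamma>0$, then $\beta$ has a continuous version and, for all $L\ge2$ and $N\ge1$,*
$$\inf_{\hat\beta}\sup_{\mathcal P}E\sup_{s,t}|\hat\beta(s,t)-\beta(s,t)|\asymp R_\infty(n/\log n).$$
*If $\gamma\le0$, the minimax risk for the essential supremum norm is bounded away from zero.*

The sparse random design of [14] is a special case.

COROLLARY 1. *Let the numbers of measurements $(L_i,N_i)$ be i.i.d. and independent of all other variables. Suppose that their law is fixed, with $N_i\ge1$, $P(L_i\ge2)>0$ and finite second moments. Then Theorems 1 and 2 hold with the rates for $L=2$ and $N=1$. For $\theta=1$ these are*
$$n^{-\frac{2\nu}{2\nu+2+1/a+\nu/q}}+n^{-\frac{2p\min(\nu,1)}{2p+1}}\qquad\text{and}\qquad\Big(\frac{\log n}{n}\Big)^{\min\{\frac{\gamma}{2\nu+2},\frac{2p-1}{4p}\}} .$$

For example, $a=p=q=2$ and $\nu=1$ give $n^{-2/5}$ and $(\log n/n)^{1/8}$.

COROLLARY 2. *Let the response be a directly observed scalar, and drop (A4) and the conditions on response times and errors. Then Theorem 1 holds with the third and fourth terms of $R_2$ omitted.*

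If $\rho_m\asymp m^{-a}$ and $|b_m|\le Cm^{-b}$ with $b>1/2$, then (A3) holds with $\nu=(2b-1)/(2a)$. The first two terms of $R_2$ then equal (1). Thus (1) is the minimax rate over our class for every $L$ if and only if
$$a/(2r)\le b\le p(2a+1)+1/2 .$$
Outside this range, every estimator is slower than (1) by a power of $n$ when $L$ is bounded.

**4. Concluding remarks.** The rates depend on the eigenvalues only through an upper bound, and they do not involve the eigenfunctions of the response. The reason is that the estimator needs only a subspace that nearly contains $\beta(\cdot,t)$. It never has to identify individual eigenfunctions.

The results have limitations. The tuning parameters depend on the class, and we do not address adaptation. The estimate $\hat G$ is defined by infinitely many constraints, and we make no claim about its computational cost. We also do not treat prediction loss, for which we refer to [12].

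## APPENDIX

**A.1. Assumptions and notation.**

(B1) The quantities $\sup_sEX(s)^4$, $\sup_tEY(t)^4$ and the two error variances are at most $M$. Also $E\langle X-EX,u\rangle^4\le M\langle u,Gu\rangle^2$ for all $u\in L^2$.

(B2) The densities $f_S$ and $f_T$ are at least $1/M$, and their Hölder norms of order $\nu+1$ are at most $M$.

Positive constants $c,C$ depend only on $M$ and the exponents, and $n$ is large. We write $\|\cdot\|$ for the $L^2$ or operator norm and $|\cdot|$ for the Euclidean norm. By (B1), the kernel of $G$ is bounded.

Take the polynomial degree larger than $\max(p,q,\nu+1)$. We use the standard bounds $\int|e_{J,s}|\le C$, $\|e_{J,s}\|^2\le CJ$ and
$$\|u-P_Ju\|\le CJ^{-p}\|u\|_{H^p},\qquad\|u-P_Ju\|_\infty\le CJ^{1/2-p}\|u\|_{H^p},\tag{3}$$
and likewise for $q$. In particular, $P_J$ is bounded in the supremum norm. Put $Q=I-P_J$. By (A2) and (3), $\|G^\theta Q\|\le CJ^{-p}$. Hölder's inequality in the eigenbasis then gives
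$$\|G^{k}Q\|\le CJ^{-kr},\qquad0<k\le\theta.\tag{4}$$

Define
$$d=\alpha^{-1/a},\quad\lambda=\alpha+\frac1L,\quad\sigma^2=1+\frac KN,\quad\omega=\frac{d\lambda+J/L}{n},\quad\|u\|_x^2=\langle u,Gu\rangle+x\|u\|^2 .$$
Let $\Pi_x$ be the projection onto the closed span of the $\psi_m$ with $\rho_m\le x$. For $g$ in the closed span of all $\psi_m$, put $g_\le=\Pi_{2\alpha}g$ and $g_>=g-g_\le$.

Call $g$ *$\mu$-regular* if $\|\Pi_xg\|\le Cx^\mu$ for all $x>0$. Let $\ell_k=\{\log(1/\alpha)\}^{1/2}$ if $k=\mu$, and $\ell_k=1$ otherwise. Summing over dyadic ranges of eigenvalues shows that a $\mu$-regular $g$ satisfies, for $k\ge1$,
$$\|G^{-k}g_>\|\le C\ell_k\max(1,\alpha^{\mu-k}),\qquad\|G^{-k}g_>\|_\lambda^2\le C(\lambda\alpha^{2\mu-2k}+\ell_k^2\ell_{k-1/2}^2).\tag{5}$$
By (A3), these bounds hold for $\beta$ with $\mu=\nu$, if operators act on the first variable and squared norms are integrated over the second.

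**A.2. Estimation procedures.** There are two choices of tuning parameters.

- *Case I* (Theorem 1): $\mu=\nu$ and $\alpha=C_0R_2^{1/(2\nu)}$.
- *Case II* (Theorem 2, $\gamma>0$): $\mu=\nu'$ and $\alpha=C_0R_\infty(n)^{1/\gamma}$.

Let $K$ and $J$ be the smallest powers of two that are at least $\alpha^{-w}$ and $C_1\alpha^{-j}$, respectively, where
$$j=\begin{cases}1/r,&\mu<1,\\ \max(2,\nu/p),&\mu\ge1,\text{ Case I},\\ \max\{(3a-1)/(2a),\ 2\gamma/(2p-1)\},&\mu\ge1,\text{ Case II}.\end{cases}$$
The constants $C_0,C_1\ge1$ are fixed in Lemma A.4. We use $\tilde\psi_m=G'\hat\psi_m/\hat\rho_m$ only in Case II with $\mu\ge1$.

In (2), take $B=\lceil c_0\log_2n\rceil$, with $c_0$ from Lemma A.1. Batch $i$ contains $n_i=\lfloor2^{i-B}n/16\rfloor$ pairs. Fix $\eta\in(0,1/2]$ so small that $(2\eta^2)^B\le n^{-2}$.

The densities are estimated by piecewise polynomial projection, truncated below at $1/M$. With $m$ observations and the usual resolution, Bernstein's inequality and a union bound give uniform error at most $C(\log m/m)^{(\nu+1)/(2\nu+3)}$, with probability at least $1-1/m$.

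To define $\hat G$, let $D_0=\lceil d+J/(L\lambda)\rceil$ and $D=32D_0$. Divide the pairs of the second part into $D$ blocks of equal size, discarding any remainder. Let $\mathfrak m(u,v)$ be the median of the block averages of $Z_1(u)Z_2(v)$. Select measurably a nonnegative self-adjoint operator $\hat G$ on $\mathcal V_J$ such that, for all $u,v\in\mathcal V_J$,
$$|\mathfrak m(u,v)-\langle u,\hat Gv\rangle|\le C_2(D/n)^{1/2}\|(\hat G+\lambda)^{1/2}u\|\,\|(\hat G+\lambda)^{1/2}v\|.\tag{6}$$
Here $C_2$ is the constant in Lemma A.3. If no such operator exists, put $\hat G=0$. Operators on $\mathcal V_J$ are extended by zero to its orthogonal complement.

In Case I, the final estimator is the projection of $\hat\beta_B$ onto the $L^2$ ball of radius $\sqrt M$. In Case II, it is a median of independent copies of $\hat\beta_B$, described in the proof of Theorem 2.

**A.3. Preliminary results.** The definition of $\alpha$ gives $n^{-1}\le\alpha\le Cn^{-c}$ and
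$$\frac{d\lambda\sigma^2}{n\alpha^2}\le C\alpha^{2\mu}\quad\text{(Case I)},\qquad\frac{\lambda\sigma^2}{n\alpha^2}\le C\alpha^{2\mu}\quad\text{(Case II)}.\tag{7}$$

LEMMA A.1. *The tuning parameters have the following properties.*

(a) *For some $c_0>0$, $d\lambda/(n\alpha^2)\le n^{-2c_0}$. Both $J^{-r}/\alpha$ and $\omega\lambda/\alpha^2$ can be made smaller than any given constant by choosing first $C_1$ and then $C_0$ large.*

(b) *In Case I, and in Case II with $\mu<1$, $\omega\ell_1^2\ell_{1/2}^2\le C\alpha^{2\mu}$.*

(c) *In Case II with $\mu\ge1$, $Jd\alpha^{2\mu}\to0$, $\omega=o(\alpha^2)$ and $\omega+\ell_1^2(1+J/L)/n\le C\alpha^{2\gamma}$.*

(d) *The quantity $J^{-p}\ell_\theta\max(1,\alpha^{\mu-\theta})$ is at most $C\alpha^\mu$. In Case II it is at most $CJ^{-1/2}\alpha^\gamma$.*

PROOF. By (7), $d\lambda/(n\alpha^2)$ is $O(\alpha^{2\nu})$ in Case I and $O(\alpha^{2\gamma})$ in Case II. Since $j\ge1/r$, we have $J^{-r}/\alpha\le C_1^{-r}$. The remaining claims in (a)–(c) are checked case by case.

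In Case I, (7) gives $d\lambda/n\le C\alpha^{2\mu+2}$ and $1/(nL)\le C\alpha^{2\mu+2+1/a}$.

- If $\mu<1$, then $J/(nL)\le C\alpha^{2\mu+1+1/a}$. Hence $\omega\lambda/\alpha^2=o(1)+J/(nL^2\alpha^2)$. The last fraction is at most $2C_1C_0^{-2}$, by the fifth term of $R_2$.
- If $\mu\ge1$ and $j=2$, then $J/(nL)\le C\alpha^{2\mu+1/a}$.
- If $j=\nu/p>2$, then $\mu>2$, and the sixth term of $R_2$ gives $J/(nL)\le C\alpha^{2\mu}$.

These bounds give (a) and (b) in Case I.

In Case II, $\omega\le C(d+J)\alpha^{2\mu+2}$. For $\mu<1$ this is $O(\alpha^{2\mu+2-1/r})=O(\alpha^{2+2\gamma})$, which gives (a) and (b).

For $\mu\ge1$ we have $j+1/a<2\mu$. This is clear for the first entry of the maximum defining $j$. For the second, $2\gamma/(2p-1)\le2\mu-1/r\le2\mu-1/a$. Equality throughout would require $p=1$ and $r=a$, which is impossible. Thus $Jd\alpha^{2\mu}\to0$ and $\omega=o(\alpha^2)$.

If $j$ equals the first entry, then $j<2$ and $J/(nL)=O(\alpha^{2\mu})$. Otherwise $\mu>1$, so $\ell_1=1$, and the last term of $R_\infty$ gives $J/(nL)\le C\alpha^{2\gamma}$. Together with $1/n\le C\alpha^{2\mu+1}$, this proves (c).

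Finally, (d) follows from $j\ge1/r$ if $\mu<\theta$, from $j>1/r$ if $\mu=\theta$, and from the second entry in the definition of $j$ if $\mu>\theta$. □

Put $h=f_S/\hat f_S$ and $h_T=f_T/\hat f_T$. By (7), $1/(nL)\le C\alpha^{2\mu+2}$ and $1/(nN)\le C\alpha^{2\mu+1}$. Since $\mu\le\nu$, the density bounds imply that, with probability at least $1-C/n$,
$$\|h-1\|_\infty\le\alpha^{\mu+1/2},\qquad\|h_T-1\|_\infty\le\alpha^\mu.\tag{8}$$
From now on we condition on the first part of the sample and assume (8). Identifying $h$ with a multiplication operator, put
$$H=hGh,\quad\Gamma=P_JHP_J,\quad[u]^2=\langle u,Hu\rangle+\|u\|^2/L,\quad g_t=\int\beta(\cdot,t')h_T(t')e_{K,t}(t')\,dt' .$$
Then $[u]\le C\|u\|_\lambda$ and $[e_{J,s}]^2\le C(1+J/L)$. Also $\sup_t\|g_t\|\le C$, by (A4) and $q>1/2$.

LEMMA A.2. *For $u,v\in\mathcal V_J$,*
$$EZ_1(u)Z_2(v)=\langle u,Hv\rangle,\qquad EZ_1(u)Z_3(e_{K,t})=\langle hu,Gg_t\rangle,$$
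$$E\{Z_1(u)Z_2(v)\}^2\le C[u]^2[v]^2,\qquad E\{Z_1(u)Z_3(e_{K,t})\}^2\le C[u]^2\sigma^2 .$$

PROOF. Given the trajectories of a pair, $Z_1$, $Z_2$ and $Z_3$ are independent. The conditional mean of $Z_1(u)$ is $\langle X_i-X_{i'},hu\rangle/\sqrt2$. Its conditional variance is at most $CL^{-1}\int(1+X_i^2+X_{i'}^2)u^2$. Analogous statements hold for $Z_2$ and $Z_3$. This gives the two means.

By (B1) and Minkowski's inequality, the conditional second moment of $Z_1(u)$ or $Z_2(u)$ has $L^2(P)$ norm at most $C[u]^2$. For $Z_3(v)$ the corresponding bound is $C\{(\int|v|)^2+\|v\|^2/N\}$, which is at most $C\sigma^2$ for $v=e_{K,t}$. The Cauchy–Schwarz inequality completes the proof. □

LEMMA A.3. *If $C_2$ is large enough, then with probability at least $1-e^{-D_0}$,*
$$|\langle u,(\hat G-\Gamma)v\rangle|\le C(\omega/\lambda)^{1/2}\|u\|_\lambda\|v\|_\lambda\qquad\text{for all }u,v\in\mathcal V_J .$$

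PROOF. We have $D/n\asymp\omega/\lambda\le\omega\lambda/\alpha^2$, which is small by Lemma A.1. Let $\Gamma_l$ be the operator defined by the average over block $l$. On $\mathcal V_J$, put
$$\Delta_l=(\Gamma+\lambda)^{-1/2}(\Gamma_l-\Gamma)(\Gamma+\lambda)^{-1/2},\qquad\Sigma=(\Gamma+\lambda)^{-1}(\Gamma+1/L).$$
The $m$th eigenvalue of $\Gamma$ is at most $C\rho_m$. Hence $\|\Sigma\|\le1$ and, by (A1), $\operatorname{tr}\Sigma\le CD_0$. By Lemma A.2,
$$E\langle u,\Delta_lv\rangle^2\le C(D/n)\langle u,\Sigma u\rangle\langle v,\Sigma v\rangle .$$

Let $\chi_l(u,v)$ be the indicator of $|\langle u,\Delta_lv\rangle|>C_2(D/n)^{1/2}$, and put $\bar\chi=E\chi_l$. Let $\pi_{u,v}$ be the Gaussian law on $\mathcal V_J^2$ with mean $(u,v)$ and covariance $I/D_0$. For unit vectors $u$ and $v$, Chebyshev's inequality gives $\int\bar\chi\,d\pi_{u,v}\le C/C_2^2$. The Kullback–Leibler divergence of $\pi_{u,v}$ from $\pi_{0,0}$ equals $D_0$.

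The function $F=\sum_l\chi_l-(e-1)D\bar\chi$ satisfies $Ee^F\le1$ at every point. By Markov's inequality, $\log\int e^Fd\pi_{0,0}\le D_0$ with probability at least $1-e^{-D_0}$. On this event, the variational formula for relative entropy gives, simultaneously for all unit $u,v$,
$$\sum_l\int\chi_l\,d\pi_{u,v}\le(e-1)DC/C_2^2+2D_0<D/8,$$
provided $C_2$ is large.

For Gaussian perturbations $\xi,\xi'$,
$$\langle u+\xi,\Delta_l(v+\xi')\rangle=\langle u,\Delta_lv\rangle+\langle u,\Delta_l\xi'\rangle+\langle\xi,\Delta_l(v+\xi')\rangle .$$
The second term is symmetric, and the third is symmetric given $\xi'$. Therefore $\int\chi_l\,d\pi_{u,v}\ge\chi_l(u,v)/4$. It follows that fewer than $D/2$ blocks have $\chi_l(u,v)=1$. So $\Gamma$ itself satisfies (6).

Now compare (6) for $\Gamma$ and for $\hat G$. Taking $u=v$ shows that $\hat G+\lambda\le2(\Gamma+\lambda)$ once $C_2(D/n)^{1/2}\le1/3$. The triangle inequality and (8) then give the result. □

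We now also condition on the second part of the sample and assume the conclusion of Lemma A.3. The discarded events have total probability $O(1/n)$, since $D_0\ge d\ge cn^c$.

Let $\Psi z=\sum_{m\le\hat d}z_m\hat\psi_m$ and $\Lambda=\operatorname{diag}(\hat\rho_1,\dots,\hat\rho_{\hat d})$. Put $\hat P=\Psi\Psi^*$ and $W=\Psi\Lambda^{-1/2}$. Decompose $\hat G-G=E_1+E_2+E_3$, where
$$E_1=\hat G-\Gamma,\qquad E_2=P_J(H-G)P_J,\qquad E_3=-QG-P_JGQ .$$

LEMMA A.4. *For suitable $C_1$ and $C_0$,*
$$\hat d\le Cd,\quad\|W^*HW-I\|\le\eta,\quad\|Wz\|_\alpha\le2|z|,\quad\|u\|_\alpha\le2\sqrt\alpha\|u\|\ \text{ if }\hat Pu=0.\tag{9}$$
*Moreover, for every $g$ in the closed span of the $\psi_m$,*
$$\|(I-\hat P)g_>\|\le C\{\sqrt\omega\,\|G^{-1}g_>\|_\lambda+\alpha^\mu\|g_>\|+J^{-p}\|G^{-\theta}g_>\|\}.\tag{10}$$

PROOF. By (4), $\|G^{1/2}Q\|^2\le CJ^{-r}\le\alpha$ for large $C_1$. Hence $\|P_Ju\|_x\le2\|u\|_x$ for $x\ge\alpha$. Lemma A.3, (8) and (4) give, for all $u,v\in L^2$,
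$$\begin{aligned}|\langle u,E_1v\rangle|&\le C(\omega/\lambda)^{1/2}\|u\|_\lambda\|v\|_\lambda\le C(\omega\lambda/\alpha^2)^{1/2}\|u\|_\alpha\|v\|_\alpha,\\|\langle u,E_2v\rangle|&\le C\alpha^\mu\|u\|_\alpha\|v\|_\alpha,\\|\langle u,E_3v\rangle|&\le C(J^{-r}/\alpha)^{1/2}\|u\|_\alpha\|v\|_\alpha .\end{aligned}\tag{11}$$
For the second line, write $H-G=(h-1)Gh+G(h-1)$ and use $\|u\|\le\alpha^{-1/2}\|u\|_\alpha$.

The constants in (11) do not depend on $C_0$ or $C_1$. By Lemma A.1(a), we can make the three coefficients of $\|u\|_\alpha\|v\|_\alpha$ sum to at most $\eta/4$. Then
$$\tfrac12(G+\alpha)\le\hat G+\alpha\le\tfrac32(G+\alpha).$$
This gives the last two bounds in (9). It also gives $\langle u,Gu\rangle\ge\alpha\|u\|^2/3$ on the range of $\hat P$, so $\hat d\le Cd$ by (A1) and the min-max principle. The remaining bound follows from $W^*HW=I-W^*E_1W$.

To prove (10), note that
$$(\rho_m-\hat G)(I-\hat P)\psi_m=(I-\hat P)(G-\hat G)\psi_m,\qquad\|\hat G(I-\hat P)\|\le\alpha .$$
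Expanding the inverse of $\rho_m-\hat G$ for $\rho_m>2\alpha$ yields
$$\|(I-\hat P)g_>\|\le\sum_{i\ge0}\alpha^i\|(I-\hat P)(\hat G-G)G^{-i-1}g_>\| .$$
Test against unit vectors $u$ with $\hat Pu=0$. By (9), (11) and the definition of $E_3$,
$$\|(I-\hat P)(\hat G-G)v\|\le C\{\sqrt\omega\|v\|_\lambda+\alpha^{\mu+1/2}\|v\|_\alpha+\|QGv\|+\alpha\|Qv\|\}.$$
If $v=v_>$, the last two terms are at most $CJ^{-p}\|G^{1-\theta}v\|$, and $\sqrt\alpha\|v\|_\alpha\le\|Gv\|$. All the resulting norms are diagonal in the eigenbasis, and $\alpha^iG^{-i}$ reduces each by at least the factor $2^{-i}$. Summing over $i$ proves (10). □

Next we analyze (2), conditionally on the first three parts of the sample. Fix $t$. Choose linear maps $W_1,W_2:\mathbb R^{\hat d}\to\mathcal V_J$ with
$$W_2W_1^*u=\sum_{m\le\hat d}\hat\rho_m^{-1}\langle\hat\psi_m,u\rangle\tilde\psi_m .$$
Put $\Phi=W_1^*HW_2$ and, if $\Phi$ is invertible, $z^*=\Phi^{-1}W_1^*hGg_t$. For every $z$,
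$$z^*-z=\Phi^{-1}W_1^*hG(g_t-hW_2z).\tag{12}$$

LEMMA A.5. *Suppose that $\|\Phi-I\|\le\eta$ and $|z^*|+\|W_2z^*\|\le C$. Suppose also that $[W_kz]^2\le A_k|z|^2$ for $k=1,2$, where $A_1\ge1$, $A_2\le Cn$ and $A_1A_2\le C\lambda/\alpha^2$. Then $\hat\beta_B(\cdot,t)=W_2z_B$, where*
$$E\langle v,z_B-z^*\rangle^2\le CA_1\sigma^2|v|^2/n\qquad\text{for all }v\in\mathbb R^{\hat d}.$$

PROOF. By Lemma A.2, $\hat\beta_i(\cdot,t)=W_2z_i$, where $z_0=0$ and
$$z_i-z^*=(I-\Phi)(z_{i-1}-z^*)+\xi_i .$$
The $\xi_i$ are martingale differences. The conditional variance of $\langle v,\xi_i\rangle$ is at most
$$CA_1|v|^2(\sigma^2+A_2|z_{i-1}-z^*|^2)/n_i .$$

Put $x_i=A_2E|z_i-z^*|^2$. By Lemma A.1(a) and the choice of $B$, we have $\hat dA_1A_2/n_i\to0$ uniformly in $i$. Hence $x_i\le2\eta^2x_{i-1}+\eta^2\sigma^2$, and so $x_i\le C(2\eta^2)^iA_2+\sigma^2$. By orthogonality of the martingale differences, for $|v|=1$,
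$$E\langle v,z_B-z^*\rangle^2\le C\eta^{2B}+\frac{CA_1}{n}\sum_{i=1}^B(2\eta^2)^{B-i}\{\sigma^2+(2\eta^2)^{i-1}A_2\}.$$
The result follows from $(2\eta^2)^B\le n^{-2}$. □

LEMMA A.6. *In Case II, $\beta$ is bounded and Hölder continuous, uniformly over $\mathcal P$. Uniformly in $t$, the function $g=g_t$ is $\mu$-regular and*
$$\|g-\beta(\cdot,t)\|_\infty+\|g_\le\|_\infty+\|Qg_>\|_\infty\le C\alpha^\gamma.\tag{13}$$
*Also, for every $u\in L^2$,*
$$\|Gu\|_\infty\le C\alpha^{-1/(2r)}(\alpha\|u\|+\|Gu\|).\tag{14}$$

PROOF. Apply (3) to the $b_m$ at a resolution $K'$. By (A3) and (A4),
$$\|\Pi_x\beta(\cdot,t)\|^2\le C(K'x^{2\nu}+K'^{\,1-2q}).$$
Taking $K'\asymp x^{-w}$ shows that $\beta(\cdot,t)$ is $\mu$-regular. So is $g$, because $\int|e_{K,t}|\le C$. By (3) and (8),
$$\|g-\beta(\cdot,t)\|\le C(K^{1/2-q}+\alpha^\mu)\le C\alpha^\mu .$$

If $u$ is spanned by eigenfunctions with eigenvalues in $(x/2,x]$, then $\|u\|_{H^p}\le Cx^{-\theta}\|u\|$. Using (3) at a resolution of order $x^{-1/r}$ gives
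$$\|u\|_\infty\le Cx^{-1/(2r)}\|u\|.\tag{15}$$
The components of $g-\beta(\cdot,t)$ and $g_\le$ in such a band have norm at most $C\min(x,\alpha)^\mu$. Summing (15) over dyadic $x$ bounds the first two terms in (13). The third is at most $CJ^{1/2-p}\|G^{-\theta}g_>\|$, and is handled by (5) and Lemma A.1(d).

The component of $Gu$ in a band has norm at most $\min(x\|u\|,\|Gu\|)$. Summing (15) again gives (14).

Finally, the component of $\beta$ in a band is bounded by $Cx^\gamma$. By Sobolev embedding in each variable, it is Hölder continuous of a fixed order with constant $Cx^{-\theta}$. Summing the smaller of the two resulting bounds on its increments shows that $\beta$ is Hölder continuous. □

**A.4. Proofs of the main results.**

PROOF OF THE UPPER BOUND IN THEOREM 1. Take $W_1=W_2=W$. By (9), we may use $A_1=A_2=C\lambda/\alpha$, and we have $\|\Phi-I\|\le\eta$, $\|G^{1/2}hW\|\le C$ and $\|W\|\le\alpha^{-1/2}$.

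Choose $z$ with $Wz=\hat Pg_t$. By (8) and (9),
$$\|G^{1/2}(g_t-hWz)\|\le2\sqrt\alpha\|(I-\hat P)g_t\|+C\alpha^{\mu+1/2}.$$
Hence (12) gives
$$\|Wz^*-g_t\|\le C\{\|(I-\hat P)g_t\|+\alpha^\mu\}.\tag{16}$$
In particular $\|Wz^*\|\le C$. Also $|z^*|\le C$, directly from its definition. Lemma A.5 and (7) now give
$$E\|W(z_B-z^*)\|^2\le C\frac{d\lambda\sigma^2}{n\alpha^2}\le C\alpha^{2\nu}.$$

It remains to integrate the square of (16) over $t$. By (3) and (8),
$$\int\|g_t-\beta(\cdot,t)\|^2dt\le C(K^{-2q}+\alpha^{2\nu})\le C\alpha^{2\nu}.$$
By (A3), (10), (5) and Lemma A.1(a), (b), (d),
$$\int\|(I-\hat P)\beta(\cdot,t)\|^2dt\le C\{\alpha^{2\nu}+\omega\lambda\alpha^{2\nu-2}+\omega\ell_1^2\ell_{1/2}^2\}\le C\alpha^{2\nu}.\tag{17}$$
Thus the conditional risk is $O(R_2)$. Projection onto the ball does not increase the loss and makes it bounded. The discarded events therefore contribute $O(1/n)=O(R_2)$. □

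PROOF OF THE UPPER BOUND IN THEOREM 2. We first show that, for each fixed $(s,t)$,
$$P\{|\hat\beta_B(s,t)-\beta(s,t)|>C\alpha^\gamma\}\le1/4.\tag{18}$$
Write $g=g_t$.

*Suppose that $\mu<1$.* Then $J\asymp\alpha^{-1/r}$, and we again take $W_1=W_2=W$. Since $g$ is $\mu$-regular, the calculation in (17) gives $\|(I-\hat P)g\|\le C\alpha^\mu$. By (16),
$$\|Wz^*-P_Jg\|_\infty\le CJ^{1/2}\alpha^\mu\le C\alpha^\gamma .$$
By (13), $\|P_Jg-\beta(\cdot,t)\|_\infty\le C\alpha^\gamma$. Apply Lemma A.5 with $v=W^*e_{J,s}$. The second moment of $\{W(z_B-z^*)\}(s)$ is at most $CJ\lambda\sigma^2/(n\alpha^2)\le C\alpha^{2\gamma}$. This proves (18).

*Suppose that $\mu\ge1$.* Take $W_1=\Psi\Lambda^{-1}$ and $W_2=G'W_1$. By (9),
$$\|W_1z\|_\lambda^2\le C\lambda\alpha^{-2}|z|^2,\qquad\|G^{1/2}hW_1\|\le C\alpha^{-1/2}.$$
By (11), (8) and (4),
$$\|(\hat G-G)u\|\le C\{(\omega/\lambda)^{1/2}\|u\|_\lambda+\alpha\|u\|\}.\tag{19}$$
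Since $\omega=o(\alpha^2)$ and $\hat GW_1=\Psi$, we obtain
$$\|G(I-\hat P)\|\le C\alpha,\qquad\|GW_1\|+\|GhW_1\|\le C,\qquad\|E_1W_1\|=o(1).\tag{20}$$

Put $\Xi=(G'-\Gamma)W_1$. Lemmas A.2 and A.1(c) give, uniformly in $s$,
$$E|\Xi^*e_{J,s}|^2\le C(1+J/L)\frac{d\lambda}{n\alpha^2}\le CJd\alpha^{2\mu}\to0 .$$
Integrating over $s$ shows that $E\|\Xi\|^2\to0$. Now
$$W_2=\Psi-E_1W_1+\Xi,\qquad W_1^*\Gamma=\Psi^*-W_1^*E_1 .$$
So, with probability tending to one, $\|\Phi-I\|\le\eta$ and $\|W_2\|\le2$. We may then use $A_1=C\lambda/\alpha^2$ and $A_2=C$.

We also have $W_2=P_JGW_1+E_2W_1+\Xi$. By (8) and the boundedness of the kernel of $G$, $\|E_2u\|_\infty\le C\alpha^{\mu+1/2}\|u\|$. Combining this with (14) and (20) gives, with probability tending to one,
$$|W_2^*e_{J,s}|\le C\alpha^{-1/(2r)}.\tag{21}$$

Let $f=G^{-1}g_>$. By (5), $\|f\|\le C\ell_1$ and $\|f\|_\lambda^2\le C(1+\lambda\ell_1^2)$. Apply (10) to $f$. By (5) and Lemma A.1(a), (c), (d),
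$$\|(I-\hat P)f\|^2\le C\{\omega\lambda\alpha^{2\mu-4}+\omega\log(1/\alpha)+\alpha^{2\mu-2}\}\le C\alpha^{2\mu-2}.\tag{22}$$
Put $z^\circ=\Lambda\Psi^*f$. Then $W_2z^\circ=G'\hat Pf$, and $|z^\circ|\le\|\hat Gf\|\le C$ by (19). Write
$$g-W_2z^\circ=\Delta_1-\Delta_2,$$
where
$$\Delta_1=g_\le+Qg_>+P_JG(I-\hat P)f-E_2\hat Pf,\qquad\Delta_2=(G'-\Gamma)\hat Pf .$$
Lemma A.1(d), (13), (14), (20) and (22) bound the four terms of $\Delta_1$, giving
$$\|\Delta_1\|\le C\alpha^\mu,\qquad\|\Delta_1\|_\infty\le C\alpha^\gamma .$$
By (9), $[\hat Pf]^2\le C(1+\lambda\ell_1^2)$. Lemma A.2, (7) and Lemma A.1(c) therefore give
$$E\|G^{1/2}\Delta_2\|^2\le C\operatorname{tr}(G)\frac{1+\lambda\ell_1^2}{n}\le C\alpha^{2\mu+1},\qquad E\Delta_2(s)^2\le C\frac{(1+J/L)\ell_1^2}{n}\le C\alpha^{2\gamma}.$$

By Markov's inequality and (12), with probability at least $0.9$ we have $|\Delta_2(s)|\le C\alpha^\gamma$ and
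$$|z^*-z^\circ|\le C\{\|\Delta_1\|+\alpha^{-1/2}\|G^{1/2}\Delta_2\|+\alpha^{\mu+1/2}\}\le C\alpha^\mu .$$
Together with (13) and (21), this shows that $|(W_2z^*)(s)-\beta(s,t)|\le C\alpha^\gamma$. It also verifies the remaining hypothesis of Lemma A.5. By that lemma, (21) and (7), the second moment of $\{W_2(z_B-z^*)\}(s)$ is at most $C\alpha^{-1/r}\alpha^{2\mu}=C\alpha^{2\gamma}$. This proves (18).

*From pointwise to uniform error.* By Lemma A.6, there is a partition of the unit square into at most $n^C$ cells on each of which $\beta$ varies by at most $C/n$. Split the sample into $\lceil C_3\log n\rceil$ equal groups. Compute $\hat\beta_B$ in each group, with the tuning parameters for the group size. On each cell, use the median of these estimates at its center, truncated to the uniform bound for $\beta$.

By (18) and Hoeffding's inequality, the error at a given center exceeds $CR_\infty(n/\log n)$ with probability at most $n^{-C_3/8}$. For large $C_3$, a union bound makes the total failure probability at most $1/n$. The upper bound follows. □

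PROOF OF THE LOWER BOUNDS. We use two standard facts ([11], Theorems 2.12 and 2.5).

- *Assouad's lemma.* Suppose that the parameters are the vertices of a cube with $m$ orthogonal edges of length $2\delta$, and that neighboring laws have bounded Kullback–Leibler divergence. Then the minimax squared error is at least $cm\delta^2$.
- *Fano's lemma.* Suppose that $m+1\ge3$ parameters are $\delta$-separated, and that each law has divergence at most $(\log m)/10$ from a fixed one of them. Then the minimax error is at least $c\delta$.

All models below are centered Gaussian, with uniform designs and standard normal errors. For centered Gaussian vectors with covariances $\Sigma_0,\Sigma_1\ge\Sigma_*>0$, the divergence is at most
$$\tfrac12\operatorname{tr}\{\Sigma_0^{-1}(\Sigma_1-\Sigma_0)\Sigma_1^{-1}(\Sigma_1-\Sigma_0)\}\le\tfrac12\|\Sigma_*^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_*^{-1/2}\|_{\rm HS}^2,\tag{23}$$
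because the left-hand side is the symmetrized divergence.

Fix $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=0$ and $\|\varphi\|=1$. For an integer $J$, the functions
$$u_{J,m}(s)=\sqrt J\,\varphi(Js-m+1),\qquad m\le J,$$
are orthonormal and have disjoint supports. They satisfy $\|\sum_mc_mu_{J,m}\|_{H^p}\le CJ^p|c|$, and likewise for $q$. In this proof, $\alpha$, $J$ and $K$ are chosen anew, and $\lambda$ and $\sigma^2$ are defined from them as before.

*Known covariance.* Let $K=\lceil\alpha^{-w}\rceil$ and $J_0\le J$, and put
$$X=\sqrt\alpha\sum_{m\le J_0}\zeta_mu_{J,m},\qquad Y=K^{-1/2}\sum_{k\le K}\xi_ku_{K,k}.$$
Here $\zeta$ and $\xi$ are standard Gaussian vectors with cross-covariance $\sqrt{\alpha K}\,\Theta$, where $\|\Theta\|_{\rm HS}\le\alpha^\nu$. Since $w<2\nu$, this cross-covariance has norm at most $1/2$ for small $\alpha$. The regression function is
$$\beta(s,t)=\sum_{m,k}\Theta_{mk}u_{J,m}(s)u_{K,k}(t).$$
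The model belongs to $\mathcal P$ if $J_0\le\lceil\alpha^{-1/a}\rceil$ and $J\le\lceil\alpha^{-1/r}\rceil$.

Given the times, the covariances $\Sigma_U$ and $\Sigma_V$ of one subject's predictor and response measurements do not depend on $\Theta$. Their joint covariance is at least $\frac12\operatorname{diag}(\Sigma_U,\Sigma_V)$. Let $\mathbf u$ and $\mathbf v$ be the vectors of values of $u_{J,m}$ and $u_{K,k}$ at the observation times. Since $\Sigma_U\ge I+\alpha\mathbf u\mathbf u^T$ and $\Sigma_V\ge I+K^{-1}\mathbf v\mathbf v^T$,
$$E\,\mathbf u^T\Sigma_U^{-1}\mathbf u\le\min(L,1/\alpha)\le2/\lambda,\qquad E\,\mathbf v^T\Sigma_V^{-1}\mathbf v\le\min(N,K)\le2K/\sigma^2 .$$
By (23), changing one entry of $\Theta$ by $\delta$ gives a divergence, for the whole sample, of at most
$$Cn\alpha^2\delta^2K/(\lambda\sigma^2).\tag{24}$$

For Theorem 1, let $\alpha^{2\nu}$ be the largest of the first four terms of $R_2$. Take $J_0=J=\lceil\alpha^{-1/a}\rceil$ and $\Theta_{mk}=\pm\alpha^\nu/\sqrt{JK}$. The choice of $\alpha$ gives $J\lambda\sigma^2/(n\alpha^2)\ge\alpha^{2\nu}$, so (24) is bounded. Assouad's lemma gives the lower bound $c\alpha^{2\nu}$.

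For Theorem 2, let $\alpha^\gamma$ be the largest of the first four terms of $R_\infty(n/\log n)$. Take $J_0=1$ and $J=\lceil\alpha^{-1/r}\rceil$. Let $\Theta$ be zero, or have a single nonzero entry $c_1\alpha^\nu$. These $K+1$ regression functions are separated in the supremum norm by $cc_1\alpha^\nu\sqrt{JK}\asymp\alpha^\gamma$. The bound (24) is at most $Cc_1^2\log n$, while $\log K\ge c\log n$. For small $c_1$, Fano's lemma gives the lower bound $c\alpha^\gamma$.

If $\gamma\le0$, use the same construction and let $\alpha\to0$ with $n$, $L$ and $N$ fixed. The divergences tend to zero, while the separation stays bounded below. This proves the last assertion of Theorem 2.

*An unknown weak component.* Let $\rho=(nL^2)^{-r/(2r+1)}$ and $J=\lceil\rho^{-1/r}\rceil$. For signs $\varsigma_m$ and independent standard normal $\zeta,\xi$, put
$$\psi=J^{-1/2}\sum_{m\le J}\varsigma_mu_{J,m},\qquad X=\sqrt\rho\,\zeta\psi,\qquad Y(t)\equiv\rho^{\nu+1/2}\zeta+\xi .$$
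These models belong to $\mathcal P$, and $\beta(s,t)=\rho^\nu\psi(s)$.

Revealing $Y$ exactly can only increase divergences. Given the times, $(U_1,\dots,U_L,Y)$ has covariance $I+yy^T$, where
$$y=(\sqrt\rho\,\psi(S_1),\dots,\sqrt\rho\,\psi(S_L),\rho^{\nu+1/2})^T .$$
Since $\psi$ is bounded, $|y|^2\le C\rho L$. Changing one sign replaces $y$ by $y'$ with $E|y-y'|^2=4\rho L/J$. By (23), the divergence is at most $Cn\rho^2L^2/J\le C$. Assouad's lemma gives $c\rho^{2\nu}$, which is the fifth term of $R_2$.

*An unknown leading eigenfunction.* Take $X=\zeta\psi$ and $Y(t)\equiv\zeta$, where
$$\psi=\sqrt{1-\delta^2}+\delta v,\qquad\delta=c_1J^{-p},$$
and $v$ is a unit vector in the span of the $u_{J,m}$. These models belong to $\mathcal P$, and $\beta(s,t)=\psi(s)$. After revealing $\zeta$, the divergence between the models for $\psi$ and $\psi'$ is $nL\|\psi-\psi'\|^2/2$.

For Theorem 1, take $J=\lceil(nL)^{1/(2p+1)}\rceil$ and $v=J^{-1/2}\sum_m\varsigma_mu_{J,m}$. Neighbors have divergence $2nL\delta^2/J\le C$. Assouad's lemma gives $c\delta^2$, the sixth term of $R_2$.

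For Theorem 2, take $J=\lceil(nL/\log n)^{1/(2p)}\rceil$ and $v=u_{J,m}$, $m\le J$. The divergences are at most $c_1^2\log n$, and the separation is at least $c\delta\sqrt J$. For small $c_1$, Fano's lemma gives the last term of $R_\infty(n/\log n)$.

A finite sum is of the order of its largest term, so both lower bounds follow. □

PROOF OF COROLLARIES 1 AND 2. In Corollary 1, a fixed positive fraction of the subjects have $L_i\ge2$, except with exponentially small probability. Apply the upper bounds to these subjects, with $L=2$ and $N=1$. In the lower bounds, condition on the numbers of measurements. The factors $LN$, $L^2$ and $L$ in the divergence bounds are then replaced by finite expectations.

For the upper bound in Corollary 2, repeat the proof of Theorem 1 with $Z_3=(Y_i-Y_{i'})/\sqrt2$, $g_t=\beta$ and $K=\sigma^2=1$. Take the final ball large enough to contain every $\beta$ in the class. For the lower bound, use $K=1$ and the scalar response $Y=\xi_1$ in the first construction. The other two constructions already have scalar responses. □
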